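# A short proof of maximal regularity for minimizers of non-autonomous functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hästö and Ok proved that local minimizers of $\int\varphi(x,|Du|)\,dx$ are $C^{0,\alpha}$ for every $\alpha<1$ under the vanishing (A1) condition, and $C^{1,\alpha}$ when its modulus is a power. We give a short proof, which includes their borderline condition (wVA1). We compare $u$ with a local average of the minimizer of an autonomous minorant of $\varphi$. The proof uses no higher integrability, Calderón–Zygmund estimate, extrapolation, Lipschitz truncation or maximal function. The only elliptic regularity result used is Lieberman's interior estimate for integrands independent of $x$.

## 1. Introduction

### 1.1. The theorem

Let $\Omega\subset\mathbb R^n$ be open, $1<p\le q$ and $L\ge1$. Let $\varphi:\Omega\times[0,\infty)\to[0,\infty)$ be measurable in $x$ and $C^1$ in $t$, with $\varphi(x,0)=0$. Write $\varphi'=\partial_t\varphi$ and assume that, for every $x$,

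$$
L^{-1}\le\varphi'(x,1)\le L,\qquad \frac{\varphi'(x,t)}{t^{p-1}}\ \text{is non-decreasing},\qquad \frac{\varphi'(x,t)}{t^{q-1}}\ \text{is non-increasing}. \tag{G}
$$

Put $F(w,E)=\int_E\varphi(x,|Dw|)\,dx$. The space $W^{1,\varphi}$ consists of the weakly differentiable $w$ for which $\varphi(x,|w|)+\varphi(x,|Dw|)$ is integrable. The closure of $C_c^\infty$ in it is $W_0^{1,\varphi}$. A function $u\in W^{1,\varphi}_{\rm loc}(\Omega)$ is a *local minimizer* if $F(u,U)\le F(u+z,U)$ for all open $U\Subset\Omega$ and all $z\in W^{1,\varphi}_0(U)$.

Let $\varphi_B^+(t)$ and $\varphi_B^-(t)$ be the supremum and infimum of $\varphi(\cdot,t)$ over $B$. Fix $r_0\in(0,1]$ with $|B_{r_0}|\le1$, and call a ball $B_r\Subset\Omega$ *small* if $r<r_0$. For $0\le\varepsilon<1$, consider the following condition.

> **(V$_\varepsilon$)** There is $\omega:[0,\infty)\to[0,1]$ with $\omega(r)\to0$ as $r\to0$ such that, for every small ball $B=B_r$,
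> $$\varphi_B^+(t)\le(1+\omega(r))\varphi_B^-(t)+\omega(r)\qquad\text{whenever}\quad\omega(r)\le\varphi^-_B(t)\le|B|^{\varepsilon-1}.$$

Condition (VA1) of [HO1] is (V$_0$) without the additive term $\omega(r)$. The weaker condition (wVA1) asks for (V$_\varepsilon$) for every $\varepsilon>0$, with $\omega$ depending on $\varepsilon$.

**Theorem 1.** *Assume* (G) *and* (wVA1), *and let $u$ be a local minimizer.*

1. *Then $u\in C^{0,\alpha}_{\rm loc}(\Omega)$ for every $\alpha\in(0,1)$.*
2. *If moreover* (V$_{1/2}$) *holds with $\omega(r)\le cr^\beta$ for some $c,\beta>0$, then $u\in C^{1,\alpha}_{\rm loc}(\Omega)$ for some $\alpha=\alpha(n,p,q,\beta)\in(0,1)$.*

Condition (V$_\varepsilon$) weakens as $\varepsilon$ grows, and [HO1] assumes the power rate for some $\varepsilon<1/2$. So Theorem 1 contains the main theorem [HO1, Theorem 1.1] and its stronger versions [HO1, Theorems 7.2 and 7.4]. There is no restriction on $q/p$, and $\varphi$ need not be twice differentiable.

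### 1.2. Earlier proofs

The standard strategy is to compare $u$ with the minimizer $v$ of an autonomous functional. The obstacle is that $v$ is not known to have finite $\varphi$-energy, so it cannot simply be used as a competitor for $u$.

Hästö and Ok [HO1] overcome this by proving that $v$ has finite $\varphi$-energy. They start from Gehring-type higher integrability of $Du$ and splice an autonomous integrand from three pieces. They then use a weighted Calderón–Zygmund estimate up to the boundary and extrapolate it to generalized Orlicz spaces. Their extension to problems without Uhlenbeck structure [HO2] also uses such an estimate.

The most streamlined treatment I know is [HO3], which is formulated under a priori assumptions on $u$. It uses a Sobolev–Poincaré inequality, higher integrability, a spliced autonomous problem, and a version of the harmonic approximation lemma of Baroni, Colombo and Mingione [BCM]. That lemma rests on Lipschitz truncation. Hästö, Lee and Ok [HLO] treat mean oscillation conditions, again using Calderón–Zygmund theory. These later papers also cover problems that are not considered here.

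### 1.3. What is new

The contribution is the proof. (It also shows that the exponent in part 2 does not depend on $L$.) Two choices replace the machinery above.

* **A minorant.** Up to smoothing, the autonomous integrand is given by $\psi'=\inf_{y\in B}\varphi'(y,\cdot)$. Then $\psi\le\varphi$ for all $t$, so large values of $|Du|$ cause no error.
* **An averaged competitor.** We never estimate the $\varphi$-energy of $v$. We use its average $v_h$ over balls of radius $h$. By Jensen's inequality, averaging does not increase the $\psi$-energy, and it puts $|Dv_h|$ in the range where $\varphi$ and $\psi$ nearly agree.

Up to a thin boundary layer, the comparison is the chain

$$
\int\varphi(x,|Dv_h|)\ \approx\ \int\psi(|Dv_h|)\ \le\ \int\psi(|Dv|)\ \le\ \int\psi(|Du|)\ \le\ \int\varphi(x,|Du|).
$$

Thus $v_h$ almost minimizes $F$, and uniform convexity forces $Dv_h$ to be close to $Du$.

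Several ingredients are classical, and we prove them where they are used. Lemma 2 is the "key estimate" of generalized Orlicz spaces [H, HH]. Bounding mollified gradients pointwise is the usual way to exclude the Lavrentiev phenomenon [Z, ELM]. We also use Clarkson-type convexity, De Giorgi's choice of a good annulus, and Widman's hole filling [W]. The smoothing of $\psi$ by dilations and the final iteration are as in [HO1].

### 1.4. Results quoted

Write $\langle f\rangle_E$ for the mean of $f$ over $E$.

**Theorem A** (Lieberman [L, Theorem 1.7 and Section 5]; see also [A, Theorem 1.1]). *Let $\psi\in C^1([0,\infty))\cap C^2((0,\infty))$ with $\psi(0)=0$. Suppose $\psi'>0$ and $p-1\le t\psi''/\psi'\le q-1$ on $(0,\infty)$. Let $v$ minimize $\int_{B_R}\psi(|Dv|)$ for its boundary values, and let $\langle\psi(|Dv|)\rangle_{B_R}\le\psi(\lambda)$ with $\lambda>0$. Then*

$$
\sup_{B_{R/2}}|Dv|+R^{\alpha_0}[Dv]_{C^{0,\alpha_0}(B_{R/2})}\le C\lambda,
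$$

*where $\alpha_0\in(0,1)$ and $C$ depend only on $n,p,q$.*

This is the scaled form of the case $R=\lambda=\psi'(1)=1$, $\langle v\rangle_{B_1}=0$. To reduce to that case, replace $\psi$ by $\psi(\lambda t)/(\lambda\psi'(\lambda))$ and $v$ by $(v(x_0+Ry)-\langle v\rangle_{B_R})/(\lambda R)$, where $x_0$ is the centre. For $n=1$ the statement is trivial, since $v$ is affine.

Theorem A is the Orlicz version of $C^{1,\alpha}$-regularity for the $p$-Laplacian, and each of the proofs above uses a form of it. We do not need the $L^1$ form derived in [HO1, Appendix A], or any boundary estimate.

We also use the criteria of Morrey and Campanato [Gi, Chapter III]. Let $0<\alpha<1$, and suppose one of the following bounds holds for all sufficiently small balls centred in an open set $\Omega'$.

* If $\langle|Du|\rangle_{B_r}\le Kr^{\alpha-1}$, then $u\in C^{0,\alpha}_{\rm loc}(\Omega')$.
* If $\langle|f-\langle f\rangle_{B_r}|\rangle_{B_r}\le Kr^\alpha$, then $f\in C^{0,\alpha}_{\rm loc}(\Omega')$.

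## 2. Averages

From now on the hypotheses of Theorem 1 hold, and $C\ge1$ denotes constants depending only on $n,p,q,L$. By (G), $\varphi(x,\cdot)$ is convex, and integration gives

$$
p\varphi\le t\varphi'\le q\varphi,\qquad s^p\varphi(x,t)\le\varphi(x,st)\le s^q\varphi(x,t)\quad(s\ge1),\qquad t+t^p\le C(\varphi(x,t)+1). \tag{1}
$$

In particular $\varphi(x,s+t)\le C(\varphi(x,s)+\varphi(x,t))$. The scaling inequalities pass to $\varphi_B^\pm$, so these are continuous increasing bijections of $[0,\infty)$. Letting $\varepsilon\to0$ in (V$_\varepsilon$) and using $\omega\le1$, we get for every small ball

$$
\varphi_B^+(t)\le3\varphi_B^-(t)\qquad\text{whenever}\quad1\le\varphi_B^-(t)\le|B|^{-1}. \tag{A1}
$$

**Lemma 2.** *If $B$ is small, $f\ge0$ and $\int_B\varphi(y,f)\,dy\le1$, then*

$$\varphi_B^+(\langle f\rangle_B)\le C\,\langle\varphi(\cdot,f)+1\rangle_B .$$

*Proof.* Let $m=\max\{1,\langle\varphi(\cdot,f)\rangle_B\}\in[1,|B|^{-1}]$, and define $\lambda$ by $\varphi_B^-(\lambda)=m$. For $t\ge\lambda$ we have $\varphi(y,t)\ge mt/\lambda$. Hence $f\le\lambda+\lambda\varphi(\cdot,f)/m$, and so $\langle f\rangle_B\le2\lambda$. By (A1), $\varphi_B^+(2\lambda)\le3\cdot2^qm$. ∎

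Write $f_h(x)=\langle f\rangle_{B_h(x)}$. If $f\in W^{1,1}$, then $f_h\in C^1$ and $Df_h=(Df)_h$.

Lemma 2 shows that *every $z\in W^{1,\varphi}(B)$ with compact support in $B$ lies in $W_0^{1,\varphi}(B)$*. Indeed, let $f=z$ or $f=Dz$, and let $\varrho_h$ be a standard mollifier. For small $h$,

$$\varphi(x,|f*\varrho_h|)\le C\big(\varphi(\cdot,|f|)\big)_h(x)+C,$$

and the right side converges in $L^1(B)$ as $h\to0$. The generalized dominated convergence theorem gives $\int_B\varphi(x,|f*\varrho_h-f|)\to0$, which by (1) is convergence in norm. Thus all competitors used below are admissible.

Define the measure

$$\mu(E)=F(u,E)+|E|,$$

and call a ball $B$ *good* if it is small and $\mu(B)\le1$.

**Lemma 3.** *Let $B$ be good, and let $S\subset A\subset B$ be measurable sets with $B_h(x)\subset A$ for all $x\in S$. Then*

$$\int_S\varphi(x,|Du_h|)\,dx+\int_S\varphi\Big(x,\frac{|u-u_h|}h\Big)dx\le C\mu(A).$$

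*Proof.* For $0<\rho\le h$, Lemma 2 and Fubini's theorem give

$$\int_S\varphi(x,|Du|_\rho)\,dx\le C\int_S\frac{\mu(B_\rho(x))}{|B_\rho|}\,dx\le C\mu(A). \tag{2}$$

Since $|Du_h|\le|Du|_h$, this bounds the first term. Next, average the identity $u(x+hy)-u(x)=\int_0^hDu(x+\rho y)\cdot y\,d\rho$ over $|y|<1$. This gives

$$\frac{|u-u_h|}h\le\frac1h\int_0^h|Du|_\rho\,d\rho\qquad\text{a.e. in }S.$$

Jensen's inequality in $\rho$ and (2) bound the second term. ∎

## 3. Two facts about the integrand

**Lemma 4** (the minorant). *Assume* (V$_\varepsilon$). *Let $B=B_r$ be small, $0<\delta\le\frac12$ and $\omega(r)\le\delta^3$. Define*

$$g(t)=\inf_{y\in B}\varphi'(y,t),\qquad\psi'(t)=\frac1\delta\int_{1-\delta}^1g(st)\,ds,\qquad\psi(0)=0.$$

*Then $\psi$ satisfies* (1) *and the hypotheses of Theorem A. Moreover, with $C_0=q2^q$,*

$$\psi\le\varphi_B^-\le C_0\psi\quad\text{on }[0,\infty), \tag{3}$$

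$$\varphi_B^+(t)\le\psi(t)+C\delta(\psi(t)+1)\qquad\text{whenever}\quad C_0\psi(t)\le|B|^{\varepsilon-1}. \tag{4}$$

*Proof.* Put $\kappa=1-\delta$. The three properties in (G) pass from $\varphi'$ to $g$, and they imply that $g$ is continuous. Hence $\psi'(t)=(\delta t)^{-1}\int_{\kappa t}^tg$ is $C^1$ on $(0,\infty)$. It inherits both monotonicity properties from $g$, and

$$\kappa^{q-1}g\le\psi'\le g.$$

So $\psi$ satisfies (G) with $2^qL$ in place of $L$, which gives the first assertion. Also $\psi\le\varphi_B^-\le tg\le2^qt\psi'\le C_0\psi$, which is (3).

Fix $t>0$ as in (4), so that $\varphi_B^-(t)\le|B|^{\varepsilon-1}$. We claim that

$$\varphi_B^+(s)-\varphi_B^-(s)\le E:=3\delta^3(\varphi_B^-(t)+1)\qquad\text{for }0<s\le t.$$

If $\varphi_B^-(s)\ge\omega(r)$, this follows from (V$_\varepsilon$). Otherwise, apply (V$_\varepsilon$) at the point $s_1>s$ where $\varphi_B^-(s_1)=\omega(r)$, to get $\varphi_B^+(s)\le\varphi_B^+(s_1)\le3\omega(r)$.

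By convexity, for $x,y\in B$ and $0<s\le t$,

$$\delta s\,\varphi'(x,\kappa s)\le\varphi(x,s)-\varphi(x,\kappa s)\le\varphi(y,s)-\varphi(y,\kappa s)+2E\le\delta s\,\varphi'(y,s)+2E.$$

Take the infimum over $y$, and use $\varphi'(x,\kappa s)\ge\kappa^{q-1}\varphi'(x,s)$ and $\kappa^{q-1}g\le\psi'$. We obtain

$$\kappa^{2q-2}\varphi'(x,s)\le\psi'(s)+\frac{2E}{\delta^2t}\qquad\text{for }\delta t\le s\le t.$$

Integrate over $[\delta t,t]$ and use $\varphi(x,\delta t)\le\delta\varphi(x,t)$:

$$\kappa^{2q-1}\varphi(x,t)\le\psi(t)+2E\delta^{-2}\le\psi(t)+6\delta(C_0\psi(t)+1).$$

Since $\kappa^{1-2q}\le1+C\delta$, this proves (4). ∎

**Lemma 5** (uniform convexity). *For $x\in\Omega$ and $a,b\in\mathbb R^n$, let*

$$\Sigma=\varphi(x,|a|)+\varphi(x,|b|),\qquad\Delta=\Sigma-2\varphi\big(x,\tfrac12|a+b|\big).$$

*Then $\Delta\ge0$ and $\varphi(x,|a-b|)\le C\sqrt{\Sigma\Delta}$.*

*Proof.* We may assume $(a,b)\ne(0,0)$. Put $\theta=|a-b|/(|a|+|b|)\le1$, $\ell=\min\{p,2\}$ and $k=\ell(\ell-1)/8$. The function $t^\ell-4kt^2$ is convex and non-decreasing on $[0,1]$. So $|z|^\ell-4k|z|^2$ is convex on the closed unit ball. Its midpoint inequality gives

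$$\Big|\frac{a+b}2\Big|^\ell\le(1-k\theta^2)\,\frac{|a|^\ell+|b|^\ell}2$$

when $|a|+|b|=1$, and hence in general by homogeneity.

By (G), the function $t\mapsto\varphi(x,t^{1/\ell})$ is convex and increasing, and it vanishes at $0$. Applying it to both sides gives $\Delta\ge k\theta^2\Sigma$. Finally, $\varphi(x,|a-b|)\le\theta\varphi(x,|a|+|b|)\le C\theta\Sigma$. ∎

## 4. The comparison

**Proposition 6.** *Assume* (V$_\varepsilon$), *let $B=B_r(x_0)$ be good, and put*

$$m=\frac{\mu(B)}{|B|}\ge1,\qquad\delta=\omega(r)^{1/3}+\Big(\frac{\mu(B)}{|B|^\varepsilon}\Big)^{1/(n+1)}. \tag{5}$$

*If $\delta\le\delta_0:=\min\{1/8,1/C_0\}$, then the concentric balls $B_{\tau r}$ with $0<\tau\le1/8$ satisfy*

$$\mu(B_{\tau r})\le C(\tau^n+\delta^{1/2})\,\mu(B), \tag{6}$$

$$\big\langle|Du-\langle Du\rangle_{B_{\tau r}}|\big\rangle_{B_{\tau r}}\le C\big(\tau^{\alpha_0}+\tau^{-n}\delta^{1/(2q)}\big)\,m. \tag{7}$$

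*Proof.* Take $\psi$ from Lemma 4. By (5), $C_0\delta^{-n}m\le C_0\delta|B|^{\varepsilon-1}\le|B|^{\varepsilon-1}$. Thus

$$\text{the inequality in (4) holds whenever }\psi(t)\le\delta^{-n}m. \tag{8}$$

**Step 1: the competitor.** Let $h=\delta r$. The set $B\setminus B_{r/2}$ contains $\lfloor1/(6\delta)\rfloor\ge1/(12\delta)$ disjoint concentric annuli of width $3h$. One of them, $A=B_{s+3h}\setminus B_s$, satisfies

$$\mu(A)\le12\,\delta\,\mu(B).$$

Let $v$ minimize $\int_B\psi(|Dv|)$ among the functions in $W^{1,p}(B)$ that equal $u$ on $B\setminus B_s$. It exists by the direct method, since $\psi$ is convex, $t^p\le C(\psi(t)+1)$, and $\int_B\psi(|Du|)\le\mu(B)$ by (3).

Put $U=B_{s+h}$ and $S=B_{s+2h}\setminus U$. Let $0\le\eta\le1$ be a Lipschitz cutoff with $\eta=1$ on $U$, $\eta=0$ outside $B_{s+2h}$ and $|D\eta|\le1/h$. Set

$$w=u+\eta\,(v_h-u).$$

**Step 2: $w$ almost minimizes.** For $x\in S$ we have $B_h(x)\subset A$, so $v_h=u_h$ on $S$. Therefore $|Dw|\le|Du|+|Du_h|+|u-u_h|/h$ on $S$, and Lemma 3 gives

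$$F(w,S)\le C\mu(A)\le C\delta\mu(B).$$

On $U$ we have $w=v_h$. By Jensen's inequality,

$$\psi(|Dw|)\le\big(\psi(|Dv|)\big)_h\le\frac{\mu(B)}{|B_h|}=\delta^{-n}m\qquad\text{on }U. \tag{9}$$

Integrate the first inequality in (9), then use the minimality of $v$ and (3):

$$\int_U\psi(|Dw|)\le\int_{B_{s+2h}}\psi(|Dv|)\le\int_{B_{s+2h}}\psi(|Du|)\le F(u,B_{s+2h}).$$

By (8) and (9), we may apply (4) with $t=|Dw|$ throughout $U$. Hence $F(w,U)\le F(u,B_{s+2h})+C\delta\mu(B)$. Since $w=u$ outside $B_{s+2h}$, we conclude that

$$F(w,B)\le F(u,B)+C\delta\mu(B). \tag{10}$$

**Step 3: $Dw$ is close to $Du$.** Apply Lemma 5 with $a=Du(x)$ and $b=Dw(x)$. By (10), $\int_B\Sigma\le C\mu(B)$. Since $(u+w)/2$ is a competitor for $u$,

$$\int_B\Delta=F(u,B)+F(w,B)-2F\big(\tfrac{u+w}2,B\big)\le F(w,B)-F(u,B)\le C\delta\mu(B).$$

The Cauchy–Schwarz inequality now gives

$$\int_B\varphi(x,|Du-Dw|)\,dx\le C\delta^{1/2}\mu(B). \tag{11}$$

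**Step 4: decay.** Define $\lambda$ by $\psi(\lambda)=m$. Then $\lambda\le Cm$ by (1), and $\varphi_B^+(\lambda)\le Cm$ by (8). We have $\langle\psi(|Dv|)\rangle_{B_{r/2}}\le2^nm\le\psi(2^n\lambda)$ and $B_{r/2}\subset B_s$. So Theorem A bounds $Dv$ and its Hölder seminorm on $B_{r/4}$. As $h\le r/8$, the average $Dw=(Dv)_h$ obeys the same bounds on $B_{r/8}$. Thus

$$|Dw|\le C\lambda\quad\text{and}\quad|Dw-Dw(x_0)|\le C\lambda\tau^{\alpha_0}\qquad\text{on }B_{\tau r}. \tag{12}$$

The first bound gives

$$\mu(B_{\tau r})\le C\int_B\varphi(x,|Du-Dw|)\,dx+Cm|B_{\tau r}|,$$

so (6) follows from (11).

By Jensen's inequality, (3), (11) and (1),

$$\psi\big(\langle|Du-Dw|\rangle_B\big)\le C\delta^{1/2}\psi(\lambda)\le\psi\big(C\delta^{1/(2q)}\lambda\big).$$

Since $\psi$ is strictly increasing, this and the second bound in (12) yield

$$\langle|Du-Dw(x_0)|\rangle_{B_{\tau r}}\le C\big(\tau^{-n}\delta^{1/(2q)}+\tau^{\alpha_0}\big)\lambda.$$

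The left side of (7) is at most twice this mean, and $\lambda\le Cm$. ∎

## 5. Proof of Theorem 1

Fix an open set $\Omega'\Subset\Omega$. All balls below are centred in $\Omega'$ and have sufficiently small radius, with a threshold independent of the centre. Such balls are good, by absolute continuity of the integral. Constants $K$ may depend on anything except the ball.

**Step 1: $\delta$ tends to zero.** We first choose $\varepsilon$ so that the number $\delta$ in (5) tends to $0$ with $r$, uniformly in the centre. Under (VA1), take $\varepsilon=0$, and there is nothing to prove. Under (wVA1), it suffices to show that

$$\mu(B_r)\le Kr^\sigma\qquad\text{for some }\sigma\in(0,1], \tag{13}$$

and then to take $\varepsilon=\sigma/(2n)$.

If $n=1$, the Euler–Lagrange equation shows that $\varphi'(x,|u'|)$ is locally constant a.e. Then $u'$ is locally bounded by (G), and (13) holds.

If $n\ge2$, we use hole filling. Put

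$$h=r/4,\qquad S=B_{3r/4}\setminus B_{r/2},\qquad A=B_r\setminus B_{r/4},\qquad M=\langle\chi_A|Du|\rangle_{B_r}.$$

Lemma 2 and $|B_r|\le C|A|$ give $|B_r|\,\varphi_{B_r}^+(M)\le C\mu(A)$. On $S$ we have $|Du_h|\le4^nM$, and any two points of $S$ are joined in $S$ by a path of length at most $Cr$. Hence $|u_h-k|\le CMh$ on $S$ for some constant $k$.

Let $w=u+\eta(k-u)$, where $0\le\eta\le1$, $\eta=1$ on $B_{r/2}$, $\eta=0$ outside $B_{3r/4}$ and $|D\eta|\le1/h$. Then $Dw=0$ on $B_{r/2}$, and

$$|Dw|\le|Du|+\frac{|u-u_h|}h+CM\qquad\text{on }S.$$

Minimality and Lemma 3 give $F(u,B_{3r/4})\le F(w,S)\le C\mu(A)$. Hence $\mu(B_{r/4})\le C\mu(A)$. Adding $C\mu(B_{r/4})$ to both sides, we get

$$\mu(B_{r/4})\le\frac C{C+1}\,\mu(B_r).$$

Iteration proves (13).

**Step 2: proof of part 1.** Let $\nu\in(0,1)$. Choose $\tau\le1/8$ with $2C\tau^\nu\le1$, where $C$ is the constant in (6). By Step 1, $\delta\le\min\{\delta_0,\tau^{2n}\}$ for all sufficiently small $r$. Then (6) gives $\mu(B_{\tau r})\le\tau^{n-\nu}\mu(B_r)$. By iteration,

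$$\mu(B_r)\le K_\nu\,r^{n-\nu}\qquad\text{for every }\nu\in(0,1). \tag{14}$$

By (1), $\int_{B_r}|Du|\le C\mu(B_r)$. Morrey's criterion gives $u\in C^{0,1-\nu}_{\rm loc}(\Omega')$.

**Step 3: proof of part 2.** Now use Proposition 6 with $\varepsilon=1/2$. By (14) with $\nu=1/4$, we have $\mu(B_r)/|B_r|^{1/2}\le Kr^{1/4}$. Since $\omega(r)\le cr^\beta$,

$$\delta^{1/(2q)}\le Kr^\gamma,\qquad\gamma=\frac1{2q}\min\Big\{\frac\beta3,\frac1{4(n+1)}\Big\}.$$

Put $a=\gamma/(n+\alpha_0)$, $\tau=r^a$ and $\rho=\tau r=r^{1+a}$. For small $r$ we have $\tau\le1/8$ and $\delta\le\delta_0$. Moreover $\tau^{\alpha_0}=\tau^{-n}r^\gamma=r^{a\alpha_0}$, and (14) with $\nu=a\alpha_0/2$ gives $m\le Kr^{-a\alpha_0/2}$. So (7) becomes

$$\big\langle|Du-\langle Du\rangle_{B_\rho}|\big\rangle_{B_\rho}\le Kr^{a\alpha_0/2}=K\rho^\alpha,\qquad\alpha=\frac{a\alpha_0}{2(1+a)}.$$

This holds for all sufficiently small $\rho$, and $\alpha$ depends only on $n,p,q,\beta$. Campanato's criterion gives $Du\in C^{0,\alpha}_{\rm loc}(\Omega')$. Since $\Omega'$ was arbitrary, the proof is complete. ∎
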